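# A short proof of uniqueness for quasilinear conductivities on simple CTA manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Jin proved that, on a simple conformally transversally anisotropic manifold, the Dirichlet-to-Neumann map of $\operatorname{div}(a(u,x,\nabla u)\nabla u)=0$ determines all $(s,p)$-derivatives of $a(s,x,p)$ at $p=0$. We give a short proof that treats all positive orders together. One pair of first-order complex geometrical optics solutions restricts the basic integral identity to two-dimensional slices. A slice has measure zero, so Runge approximation allows the remaining solutions to be replaced by arbitrary smooth functions. The rest is calculus.

## 1. Introduction

### The theorem

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge3$ with smooth boundary. Assume that it is a *simple CTA manifold*:
$$M\subset\mathbb R\times M_0^\circ,\qquad g=c\,(dx_1^2+g_0),$$
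where $c>0$ is smooth and $(M_0,g_0)$ is compact and simple. Simple means that $\partial M_0$ is strictly convex and that each exponential map is a diffeomorphism from its maximal domain onto $M_0$.

A *conductivity* is a positive $C^2$ function $a(s,x,p)$ on $\mathbb R\times TM$ whose derivatives $\partial^\beta_{(s,p)}a$ of all orders exist and are continuous. We write $a[u]=a(u,x,\nabla u)$ and fix $0<\alpha<1$. If $f\in C^{2,\alpha}(\partial M)$ is close to a constant $t$, then
$$\operatorname{div}(a[u]\nabla u)=0\ \text{ in }M,\qquad u|_{\partial M}=f$$
has a unique solution $u_f$ close to $t$ (see §2). The Dirichlet-to-Neumann map is $N_a(f)=a[u_f]\,\partial_\nu u_f\,dS$. Equivalently,
$$\int_{\partial M}\phi\,N_a(f)=\int_M a[u_f]\,\langle\nabla u_f,\nabla\phi\rangle\,dV,\qquad \phi\in H^1(M).\tag{1}$$
In coordinates, this is the map $N_\gamma$ of [CJ] with $\gamma=a\sqrt{\det g}\,g^{-1}$.

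**Theorem 1** (Chen–Jin [CJ, Theorem 1]). *Let $a_1,a_2$ be conductivities such that $N_{a_1}=N_{a_2}$ in a neighbourhood of each constant. Then*
$$\partial^\beta_{(s,p)}a_1(t,x,0)=\partial^\beta_{(s,p)}a_2(t,x,0)\qquad\text{for all }(t,x)\in\mathbb R\times M,\ \beta\in\mathbb N^{1+n}.$$
*If $a_1$ and $a_2$ are analytic in $p$, then $a_1=a_2$.*

### Previous results

The linear case is due to Sylvester and Uhlmann [SyU] in Euclidean space, and to Dos Santos Ferreira, Kenig, Salo and Uhlmann [DKSU] on simple CTA manifolds. Conductivities depending on $(u,x)$ were treated in [S, SuU]. Cârstea, Feizmohammadi, Kian, Krupchyk and Uhlmann [CFKKU] proved the Euclidean case of Theorem 1. They used four complex geometrical optics (CGO) solutions with $C^1$ remainder estimates.

To my knowledge, the only previous proof of Theorem 1 is that of [CJ]. It quotes the linear theorem and performs a multi-parameter higher-order linearization. It then has three stages.

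- For $|\beta|=1$, it uses boundary determination by singular solutions, a lemma of [SuU], the density of products of two solutions, and a Runge-type theorem.
- For $|\beta|=2$, it uses four CGO solutions built from Gaussian beams along two intersecting geodesics, with remainders small in high Sobolev norms. Concentration asymptotics then give a linear system.
- For $|\beta|\ge3$, it uses a further induction and a larger linear system.

More recently, a solution of the smooth anisotropic Calderón problem for the linear equation has been announced [O], and density of products of solutions has been proved for analytic backgrounds [BLU]. Neither result is used here.

### What is new

The contribution is a simpler proof. Its core is the following statement. Given $0<\sigma\in C^2(M)$, put
$$L=\operatorname{div}(\sigma\nabla\,\cdot\,),\qquad \mathcal H=\{u\in C^{2,\alpha}(M;\mathbb R):Lu=0\}.$$

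**Proposition 2.** *Let $c=1$ and $k\ge1$. Let $T$ be a continuous field of real symmetric $k$-linear forms on $TM$. If*
$$\int_M T(\nabla u,\dots,\nabla u)\,\langle\nabla u,\nabla v\rangle\,dV=0\qquad\text{for all }u,v\in\mathcal H,\tag{2}$$
*then $T=0$.*

Earlier proofs localize such identities further by using more special solutions. The new observation is that, once the identity is supported on a slice, *the equation $Lu=0$ can be dropped*. As a result, the passage from the linear theorem to Theorem 1 needs no Gaussian beams, higher-order WKB expansions, intersecting geodesics, singular solutions, density theorem for products, or linear systems. The reduction to (2) uses one small parameter and one energy estimate.

The only inverse-problem result we quote is the linear theorem. It is the special case $a=a(x)$ of Theorem 1, and [CJ] quote it as well. No result of [CJ] is used.

Several ingredients are classical.

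- Varying the constant $t$ to obtain the $s$-derivatives is done in [S, CFKKU].
- Section 3 is a one-parameter form of higher-order linearization [KLU, FO, LLLS].
- The solutions in Lemma 3 are those of [DKSU]. We construct them by the Fourier method of [H, KSU]. Localization to two-dimensional slices appears in [GU, DKSU, CFKKU].
- Lemma 4 combines the duality argument of Lax and Malgrange [La, M] with the idea of the Hartogs–Rosenthal theorem on null sets [HR]. See [We, Wi] for related approximation theorems.

## 2. Preliminaries

**Removing the conformal factor.** Replace $g$ by $c^{-1}g$ and $a$ by $c^{(n-2)/2}a(s,x,p/c)$. This preserves the right side of (1), hence the equation and the map $N_a$. It does not affect the conclusion of Theorem 1. So from now on $g=dx_1^2+g_0$.

**Quoted facts.** Fix $q>n$, so that $W^{2,q}\subset C^1$. For positive $\sigma\in C^2$ we have the Liouville identity
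$$L(\sigma^{-1/2}y)=\sigma^{1/2}(\Delta-V)y,\qquad V=\sigma^{-1/2}\Delta\sigma^{1/2}\in C^0.\tag{3}$$
We use two standard facts about elliptic equations, and the linear theorem.

**(E)** *On a smooth bounded domain, $L:W^{2,q}\cap H_0^1\to L^q$ is an isomorphism* [GT, Theorem 9.15].

**(U)** *A distributional solution of $Lu=0$ that lies in $L^{r}_{\rm loc}$ for some $r>1$ is locally $C^{2,\alpha}$. If its domain is connected and it vanishes on a nonempty open subset, it vanishes identically.* This is interior regularity, applied first through (3), together with unique continuation [A].

**(L)** *On a simple CTA manifold, positive linear conductivities $\sigma_1,\sigma_2\in C^2(M)$ with the same Dirichlet-to-Neumann map are equal.* For smooth conductivities this is the theorem of [DKSU] on metrics in a conformal class. The appendix deduces the $C^2$ formulation from [KU].

**The forward problem.** In coordinates,
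$$\operatorname{div}(a[u]\nabla u)=A^{ij}(u,x,\nabla u)\,\partial_i\partial_ju+B(u,x,\nabla u)$$
with $A^{ij},B\in C^1$. This defines a $C^1$ map $W^{2,q}(M)\to L^q(M)$. It vanishes at the constant $t$, and its derivative there is $L$ with $\sigma=a(t,\cdot,0)$.

By (E) and the implicit function theorem, $u_f$ exists, is unique near $t$ in $W^{2,q}$, and is a $C^1$ function of $f$. By uniqueness, it agrees with the small $C^{2,\alpha}$ solution used in [CJ]. In particular, for $h\in C^{2,\alpha}(\partial M)$,
$$u_{t+\varepsilon h}=t+\varepsilon v+o(\varepsilon)\ \text{ in }C^1(M),\qquad\text{where }Lv=0,\ v|_{\partial M}=h.\tag{4}$$

## 3. Proposition 2 implies Theorem 1

We prove by induction on $k\ge0$ that
$$\partial_p^k(a_1-a_2)(t,x,0)=0\qquad\text{for all }(t,x)\in\mathbb R\times M,\tag{5}$$
where $\partial_p^k$ denotes the $k$-th differential in $p$. Differentiating (5) in $t$ then gives the first assertion of the theorem. The second follows from the identity theorem on each $T_xM$.

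**The case $k=0$.** Insert (4) into (1), divide by $\varepsilon$, and let $\varepsilon\to0$. This shows that the linear conductivities $a_1(t,\cdot,0)$ and $a_2(t,\cdot,0)$ have the same Dirichlet-to-Neumann map. By (L), they are equal.

**The case $k\ge1$.** Assume (5) for all lower orders. Fix $t$ and put
$$\sigma=a_1(t,\cdot,0)=a_2(t,\cdot,0),\qquad T=\tfrac1{k!}\,\partial_p^k(a_1-a_2)(t,\cdot,0).$$
The induction hypothesis holds at every value of $s$. Hence Taylor's formula in $p$ gives, uniformly in $x$,
$$(a_1-a_2)(s,x,p)=T(p,\dots,p)+o(|p|^k)\qquad\text{as }(s,p)\to(t,0).\tag{6}$$

Let $u,v\in\mathcal H$ and let $\varepsilon>0$ be small. For $m=1,2$, let $u_m$ be the solution for $a_m$ with boundary value $t+\varepsilon u|_{\partial M}$. By (4), $u_m=t+\varepsilon u+o(\varepsilon)$ in $C^1(M)$.

Put $y=u_1-u_2\in H^1_0(M)$. By (1), the vector field
$$J=a_1[u_1]\nabla u_1-a_2[u_2]\nabla u_2$$
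is $L^2$-orthogonal to $\nabla\phi$ for every $\phi\in H^1(M)$. Write it as
$$J=(a_1-a_2)[u_1]\,\nabla u_1+a_2[u_1]\,\nabla y+\big(a_2[u_1]-a_2[u_2]\big)\nabla u_2 .$$
Apply (6) to the first term. In the second, $a_2[u_1]=\sigma+O(\varepsilon)$. The third is $O(\varepsilon)(|y|+|\nabla y|)$. With the Poincaré inequality, we get
$$J=\varepsilon^{k+1}T(\nabla u,\dots,\nabla u)\nabla u+\sigma\nabla y+E,\qquad \|E\|_{L^2}\le C\varepsilon\|\nabla y\|_{L^2}+o(\varepsilon^{k+1}).$$

Pairing $J$ with $\nabla y$ gives $\|\nabla y\|_{L^2}=O(\varepsilon^{k+1})$. Hence $\|E\|_{L^2}=o(\varepsilon^{k+1})$.

Now pair $J$ with $\nabla v$. The term $\sigma\nabla y$ contributes nothing, because $Lv=0$ and $y\in H_0^1$. Dividing by $\varepsilon^{k+1}$ and letting $\varepsilon\to0$ gives (2). By Proposition 2, $T=0$, which is (5). ∎

## 4. Proof of Proposition 2

Choose an open set $\Omega$ with smooth boundary such that $M\subset\Omega\Subset\mathbb R\times M_0^\circ$. Extend $\sigma$ to a positive $C^2$ function on $\overline\Omega$. We extend $g$ and $T$ to complex vectors multilinearly.

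Let $\omega\in M_0^\circ$ lie outside the projection of $\overline\Omega$ to $M_0$. By simplicity, geodesic polar coordinates $(r,\theta)$ centred at $\omega$ are smooth on $\overline\Omega$; here $\theta\in S^{n-2}$. Write $dV=\mu(r,\theta)\,dx_1\,dr\,d\theta$, and put
$$z=x_1+ir,\qquad\zeta=\nabla z=\partial_{x_1}+i\partial_r .$$
Then
$$\langle\zeta,\zeta\rangle=0,\qquad\Delta z=i\,\partial_r\mu/\mu.\tag{7}$$
The *slices* are the compact sets $\Sigma_{\theta_0}=M\cap\{\theta=\theta_0\}$. We also regard each slice as a subset of the $(x_1,r)$-plane.

### Two lemmas

**Lemma 3.** *Let $b\in C^\infty(S^{n-2})$. For real $\tau$ with $|\tau|$ large, there are $w_\tau^b\in\mathcal H+i\mathcal H$ such that*
$$\tau^{-1}e^{-\tau z}\,\nabla w^b_\tau\longrightarrow(\sigma\mu)^{-1/2}\,b(\theta)\,\zeta\quad\text{in }L^2(M)\quad\text{as }\tau\to\pm\infty.$$

*Proof.* We first construct a right inverse of $\Delta_\tau=e^{-\tau x_1}\Delta\, e^{\tau x_1}$. Choose $\ell$ with $\Omega\subset Q=(-\ell,\ell)\times M_0$. Let $Y_j$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta_{g_0}$, with eigenvalues $\lambda_j$. The functions
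$$e^{i\kappa x_1}Y_j,\qquad\kappa\in\tfrac\pi\ell\big(\mathbb Z+\tfrac12\big),$$
form an orthogonal basis of $L^2(Q)$, and their gradients are also orthogonal. The operator $\Delta_\tau$ multiplies them by $\rho=(\tau+i\kappa)^2-\lambda_j$. For $|\tau|\ge1$,
$$|\rho|\ge|\operatorname{Im}\rho|\ge\pi|\tau|/\ell,\qquad \kappa^2+\lambda_j=\tau^2-\operatorname{Re}\rho\le C|\rho|^2 .$$
Given $F\in L^2(\Omega)$, extend it by zero, divide its coefficients by $\rho$, and restrict to $\Omega$. This defines $G_\tau F$ with
$$\Delta_\tau G_\tau F=F,\qquad|\tau|\,\|G_\tau F\|_{L^2}+\|\nabla G_\tau F\|_{L^2}\le C\|F\|_{L^2}.$$

Let $A=\mu^{-1/2}b(\theta)$. By (7), $2\langle\zeta,\nabla A\rangle+A\Delta z=0$ and $\langle\zeta,\zeta\rangle=0$. Therefore $\Delta(e^{\tau z}A)=e^{\tau z}\Delta A$. For large $|\tau|$, a Neumann series defines
$$R=-G_\tau(I-VG_\tau)^{-1}\big(e^{i\tau r}(\Delta-V)A\big).$$
It satisfies
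$$(\Delta-V)(e^{\tau z}A+e^{\tau x_1}R)=0,\qquad |\tau|\,\|R\|_{L^2}+\|\nabla R\|_{L^2}\le C.$$
Put $w_\tau^b=\sigma^{-1/2}(e^{\tau z}A+e^{\tau x_1}R)$. By (3) and (U), its restriction to $M$ lies in $\mathcal H+i\mathcal H$. Finally,
$$e^{-\tau z}\nabla w^b_\tau=\tau\sigma^{-1/2}A\,\zeta+O_{L^2}(1).\qquad∎$$

The next lemma concerns the full gradient, including its components normal to the slice.

**Lemma 4.** *Let $\Sigma$ be a slice and let $\phi\in C^\infty(M;\mathbb R)$. There are $u_j\in\mathcal H$ such that $\nabla u_j\to\nabla\phi$ uniformly on $\Sigma$.*

*Proof.* Let $\Phi$ be a bounded linear functional on the continuous sections of $TM|_\Sigma$, and suppose that $\Phi(\nabla u)=0$ for all $u\in\mathcal H$. By the Hahn–Banach theorem, it suffices to show that $\Phi(\nabla\phi)=0$ for all $\phi\in C_c^2(\Omega)$.

Let $L^{-1}:L^q(\Omega)\to C^1(\overline\Omega)$ be the Dirichlet inverse given by (E). The functional $F\mapsto\Phi(\nabla L^{-1}F)$ is bounded on $L^q(\Omega)$. So there is $\psi\in L^{q/(q-1)}(\Omega)$ with
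$$\Phi(\nabla L^{-1}F)=\int_\Omega\psi F\,dV .$$
If $F\in C_c^\infty(\Omega\setminus M)$, then $(L^{-1}F)|_M\in\mathcal H$. Hence $\psi=0$ on $\Omega\setminus M$. Taking $F=L\phi$ instead gives
$$\Phi(\nabla\phi)=\int_\Omega\psi\,L\phi\,dV,\qquad\phi\in C_c^2(\Omega).\tag{8}$$
The left side vanishes when $\phi$ is supported off $\Sigma$. Hence $L\psi=0$ in $\Omega\setminus\Sigma$.

Every component of $\Omega\setminus\Sigma$ meets the open set $\Omega\setminus M$. Indeed, start at a point of $M\setminus\Sigma$ and increase $x_1$. The path avoids $\Sigma$ because $\theta$ stays constant, and it leaves $M$ before it leaves $\Omega$.

By (U), therefore, $\psi=0$ on $\Omega\setminus\Sigma$. Since $n\ge3$, the slice has measure zero. So $\psi=0$ almost everywhere, and (8) gives $\Phi(\nabla\phi)=0$. ∎

### Step 1. Restrict the identity to slices

In (2), replace $u$ by $u+\delta w$ with $w\in\mathcal H$, and differentiate at $\delta=0$:
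$$\int_M\Big(T(\nabla u,\dots,\nabla u)\langle\nabla w,\nabla v\rangle+k\,T(\nabla w,\nabla u,\dots,\nabla u)\langle\nabla u,\nabla v\rangle\Big)\,dV=0 .$$
This is bilinear in $(w,v)$, so it also holds for $w,v\in\mathcal H+i\mathcal H$.

Keep $u$ fixed and take $w=w_\tau^b$ and $v=w^1_{-\tau}$. Divide by $-k\tau^2$ and let $\tau\to\infty$. The exponentials cancel, and the $L^2$ convergence in Lemma 3 suffices because $T$ and $\nabla u$ are bounded. The first term tends to zero, since $\langle\zeta,\zeta\rangle=0$. In the second, the factor $\mu^{-1}$ cancels the density of $dV$. Writing
$$P(x,p)=\sigma^{-1}\,T(\zeta,p,\dots,p)\,\langle\zeta,p\rangle,\qquad p\in T_xM,$$
we obtain
$$\int_{S^{n-2}}b(\theta)\Big(\int_{\Sigma_\theta}P(x,\nabla u)\,dx_1\,dr\Big)\,d\theta=0 .$$
As $b$ is arbitrary, the inner integral vanishes for almost every $\theta$. The inner integral is continuous in $u\in C^1(M)$, and $\mathcal H$ is separable in that norm. So one exceptional null set of $\theta$ serves for all $u\in\mathcal H$.

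### Step 2. Drop the equation

Fix a non-exceptional slice $\Sigma$. By Lemma 4,
$$\int_\Sigma P(x,\nabla\phi)\,dx_1\,dr=0\qquad\text{for every }\phi\in C^\infty(M;\mathbb R).\tag{9}$$
We claim that $P(x,\cdot)=0$ for all $x$ in $\Sigma\cap M^\circ$, which is an open subset of the $(x_1,r)$-plane.

*Suppose $k\ge2$.* Let $B$ be the symmetric $k$-linear form with $B(p,\dots,p)=P(x,p)$. Polarizing (9) gives
$$\int_\Sigma B(\nabla\phi_1,\dots,\nabla\phi_k)\,dx_1\,dr=0$$
for all smooth $\phi_1,\dots,\phi_k$. For smooth $\chi$ and $\phi$, the product rule gives
$$\chi\,P(x,\nabla\phi)=B\big(\nabla(\chi\phi),\nabla\phi,\dots\big)-B\big(\nabla\chi,\nabla(\phi^2/2),\dots\big),$$
where the dots stand for $k-2$ copies of $\nabla\phi$. Hence $\int_\Sigma\chi\,P(x,\nabla\phi)\,dx_1\,dr=0$ for all $\chi$. So $P(x,\nabla\phi(x))=0$ on $\Sigma\cap M^\circ$. The vector $\nabla\phi(x)$ is arbitrary, and the claim follows.

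*Suppose $k=1$.* Now (9) is linear in $\phi$, so it holds for complex $\phi$. It reads
$$\int_\Sigma\sigma^{-1}T(\zeta)\,(\partial_{x_1}+i\partial_r)\phi\;dx_1\,dr=0 .$$
Taking $\phi=z^j\bar z^{\,l+1}$ shows that $\sigma^{-1}T(\zeta)$ integrates to zero against $z^j\bar z^{\,l}$ for all $j,l\ge0$. By the Weierstrass theorem, $T(\zeta)=0$ on $\Sigma\cap M^\circ$, and the claim follows again.

### Step 3. Vary the centre

The union of the non-exceptional slices has full measure in $M$. By continuity, $P(x,\cdot)=0$ for all $x\in M$. Since $\langle\zeta,p\rangle\ne0$ for a dense set of $p$, it follows that
$$T(\zeta,p,\dots,p)=0\qquad\text{for all }x\in M,\ p\in T_xM.\tag{10}$$

Let $x=(x_1,x')\in M$, and let $\xi\in T_{x'}M_0$ be a unit vector. By simplicity, the geodesic from $x'$ in direction $-\xi$ reaches $\partial M_0$. So we may choose the centre $\omega$ on this geodesic, and then $\zeta(x)=\partial_{x_1}+i\xi$. The real and imaginary parts of (10) give
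$$T(\partial_{x_1},p,\dots,p)=0,\qquad T(\xi,p,\dots,p)=0 .$$
The vector $\partial_{x_1}$ and the unit vectors $\xi$ span $T_xM$. Thus $T(p,\dots,p)=0$ for all $p$, and $T=0$ by symmetry. This proves Proposition 2, and with it Theorem 1. ∎

## Appendix. The linear theorem for $C^2$ conductivities

This appendix is included only so that smoothness in $x$ need not be assumed. Krupchyk and Uhlmann proved the following [KU, Theorem 1.4 of the arXiv version].

> Let $X_1,X_2$ be real Lipschitz vector fields on a simple CTA manifold of dimension $n\ge3$. If the maps $u|_{\partial M}\mapsto\partial_\nu u|_{\partial M}$ for the two equations $-\Delta u+X_mu=0$ coincide, then $X_1=X_2$.

Applied to $X_m=-\nabla\log\sigma_m$, this gives (L) once we know that $\sigma_1=\sigma_2$ on $\partial M$. That fact goes back to Kohn and Vogelius [KV], and we recall a proof.

Suppose, say, that $\sigma_1-\sigma_2\ge\delta>0$ in a neighbourhood $U$ of a boundary point. Choose smooth functions $h_j$, supported in a fixed compact subset of $U\cap\partial M$, that have norm one and tend weakly to zero in $H^{1/2}(\partial M)$. Let $v_j$ be the $\sigma_1$-solution with boundary value $h_j$.

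By Rellich's theorem, $v_j\to0$ in $L^2(M)$. Caccioppoli's inequality then gives $\nabla v_j\to0$ in $L^2(M\setminus U)$, while the trace inequality gives $\liminf\|\nabla v_j\|_{L^2(M)}>0$. Hence
$$\int_M(\sigma_1-\sigma_2)|\nabla v_j|^2\,dV>0\qquad\text{for large }j.$$
On the other hand, equality of the Dirichlet-to-Neumann maps and Dirichlet's principle give
$$\int_M\sigma_1|\nabla v_j|^2\,dV=\int_{\partial M}h_j\,N_{\sigma_2}(h_j)\le\int_M\sigma_2|\nabla v_j|^2\,dV .$$
This is a contradiction. ∎
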